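# Hankel minors of Graham–Knuth–Patashnik and Ramanujan polynomials are subtraction-free

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ramanujan, Greg, Ward, Stirling and Eulerian polynomials all arise from the Graham–Knuth–Patashnik (GKP) recurrence. Sokal conjectured that every Hankel minor of its row polynomials has nonnegative coefficients in all seven variables. For general parameters this is known only for minors of order at most two. We prove that every minor, of every order, is a quotient of two polynomials with nonnegative coefficients. This holds on the whole cone of recurrences with nonnegative weights, which is larger than Sokal's and on which denominators are unavoidable. In particular, every such recurrence produces Stieltjes moment sequences.

## 1. Introduction

Chapoton's generalized Ramanujan polynomials are defined by

$$Q_1=1,\qquad Q_{n+1}=[x+nz+(y+t)(n+y\partial_y)]\,Q_n .$$

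Guo and Zeng [6] showed that they count plane trees. Randazzo [13] showed that $R_n=Q_n(x,y+1,z,t-1)$ counts Greg trees and Cayley trees.

These polynomials belong to the family

$$T(n,k)=(\alpha n+\beta k+\gamma)\,T(n-1,k)+(\alpha' n+\beta' k+\gamma')\,T(n-1,k-1),\tag{1}$$

with $T(0,k)=\delta_{k0}$, for which Graham, Knuth and Patashnik asked for a general theory [5, Problem 6.94]. Put $P_n(x)=\sum_kT(n,k)x^k$. A *Hankel minor* is any minor of the matrix $(P_{i+j}(x))_{i,j\ge0}$.

**Conjecture** (Sokal; see [14, 15]). Every Hankel minor has nonnegative coefficients in $x,\alpha,\beta,\gamma,\alpha',\beta',\gamma'$.

### Previous results

- For order two, Liu–Wang [11] and Chen–Wang–Yang [1] obtained coefficientwise results in $x$, and Lin–Zeng [10] treated $Q_n$. Salas [14] recently proved the conjecture for order two.
- All orders are known for special families, by continued fractions [12, 15] or production matrices [2, 16]. These include Ramanujan polynomials with $t=0$.
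- Zhu [17] recently proved a lifting theorem. If $\dot K$ is the exponential generating function of a Stieltjes moment sequence, then the Hankel minors of the sequence generated by $e^{cK}$ have nonnegative coefficients in $c$. The same holds for several such variables. Parameters inside $K$ must be fixed numbers.

To my knowledge, even numerical nonnegativity of the minors of order at least three was not known for general parameters.

### Results

We work with the recurrence

$$T(n,k)=[a(n-k-1)+bk+c]\,T(n-1,k)+[a'(n-k)+b'(k-1)+c']\,T(n-1,k-1).\tag{2}$$

It counts lattice paths in which the two steps out of $(i,j)\in\mathbb N^2$ have weights $ai+bj+c$ and $a'i+b'j+c'$. All weights are nonnegative exactly when all six parameters are. Recurrence (1) is obtained by the positive substitution

$$(a,b,c)=(\alpha,\ \alpha+\beta,\ \alpha+\gamma),\qquad (a',b',c')=(\alpha',\ \alpha'+\beta',\ \alpha'+\beta'+\gamma').\tag{3}$$

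The nonnegative cone for (2) is strictly larger than that for (1). For example, it contains the Eulerian recurrence. The variable $x$ only rescales $(a',b',c')$, so we write $P_n=P_n(1)$.

**Theorem 1.** For every minor $H$ of $(P_{i+j})_{i,j\ge0}$ there is a nonzero polynomial $B\in\mathbb N[a,a',b,b']$ such that

$$B\,H\in\mathbb N[a,a',b,b',c,c'].$$

Thus every minor in Sokal's conjecture is *subtraction-free*: it is a quotient of polynomials with nonnegative coefficients in all seven variables. The denominator involves neither $\gamma$ nor $\gamma'$.

The coefficients of the Stieltjes continued fraction of $\sum_n P_n(x)s^n$ are ratios of products of Hankel minors. Salas and Sokal [15] classified the special cases in which these coefficients are polynomials in $x$. By Theorem 1 they are always subtraction-free.

The first step of the proof applies to a large class of context-free grammars. Let $\mathcal S$ be the set of formal series $\sum m_ns^n/n!$ such that $m_n=\int y^n\,\mu(dy)$ for some positive measure $\mu$ on $[0,\infty)$. A dot denotes $d/ds$.

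**Theorem 2.** Let $f_1,\dots,f_d$ be polynomials with nonnegative coefficients. If $\dot u_i=u_i\,f_i(u_1,\dots,u_d)$ and $u_i(0)\ge0$ for all $i$, then every $u_i$ lies in $\mathcal S$. In particular, for nonnegative parameters in (2) and $x\ge0$, the numbers $P_n(x)$ are the moments of an infinitely divisible law on $[0,\infty)$.

We also prove a prediction of the conjecture that does not follow from Theorem 1.

**Theorem 3.** On the nonnegative orthant, every Hankel minor of (1) is nondecreasing in each of $x,\alpha,\alpha',\gamma,\gamma'$.

For the Ramanujan polynomials the denominator takes a simple form.

**Corollary 4.**

(a) For every Hankel minor $H$ of $(Q_{n+1})_{n\ge0}$ there is $N$ such that $(y+z+t)^NH\in\mathbb N[x,y,z,t]$.

(b) For fixed $y,z,t\ge0$, all Hankel minors of $(Q_{n+1})_{n\ge0}$ and of $(R_{n+1})_{n\ge0}$ have nonnegative coefficients in $x$.

Theorem 1 is sharp in two respects (Section 5): one cannot take $B=1$, and the analogue for three kinds of steps is false. **We do not prove that the denominator disappears after the substitution (3), so Sokal's conjecture in its exact form remains open.**

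The proof writes each coefficient of $H$ with respect to $c,c'$ as an integral of weighted squares against two measures. We then determine, up to constant factors, how these measures degenerate at the boundary of the parameter cone. This bounds the cancellation among the monomials of $H$, and a form of Pólya's theorem finishes the argument.

## 2. The moment representation

**Proof of Theorem 2.** The set $\mathcal S$ is a convex cone containing $1$. It is closed under products, by convolution of measures. It is also closed under coefficientwise limits, because Stieltjes' criterion characterizes it by positive semidefiniteness of $(m_{i+j})$ and $(m_{i+j+1})$.

We claim that

$$h\in\mathcal S\quad\Longrightarrow\quad \exp\int_0^s h\in\mathcal S.\tag{4}$$

Replacing $h$ by $e^{\varepsilon s}h$ and letting $\varepsilon\downarrow0$, we may assume that $h$ has a representing measure $\nu$ on $[\varepsilon,\infty)$. Then $\int_0^sh=g-g(0)$, where $g\in\mathcal S$ is represented by $\nu(dy)/y$. Hence

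$$\exp\int_0^sh=e^{-g(0)}\sum_{k\ge0}\frac{g^k}{k!}\in\mathcal S .$$

Now start from the constants $u_i(0)$ and iterate

$$u_i\longmapsto u_i(0)\exp\int_0^sf_i(u_1,\dots,u_d).$$

All iterates lie in $\mathcal S$, and the $k$th agrees with the solution modulo $s^{k+1}$. This proves the first assertion.

For the second, consider the system

$$\dot u=u(au+a'v),\qquad \dot v=v(bu+b'v),\qquad \dot w=w(cu+c'v).\tag{5}$$

The derivative of $wu^iv^j$ is

$$wu^iv^j\,[(ai+bj+c)u+(a'i+b'j+c')v].$$

By induction, $w^{(n)}=w\sum_kT(n,k)u^{n-k}v^k$. With $u(0)=w(0)=1$ and $v(0)=x$, this gives

$$w=\sum_nP_n(x)\frac{s^n}{n!}\in\mathcal S .$$

The solution of (5) is analytic near $0$, so all the representing measures are determined by their moments. Dividing $c$ and $c'$ by $k$ replaces $w$ by $w^{1/k}$, which gives infinite divisibility. ∎

Until Section 6 we take $x=1$. Write $\theta=(a,a',b,b')$, and let $\mu,\mu'$ be the probability measures representing $u,v$. Their $n$th moments are homogeneous polynomials of degree $n$ in $\theta$. Thus rescaling $\theta$ dilates both measures. Replacing $\theta$ by $(b',b,a',a)$ interchanges them.

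## 3. A sum-of-squares formula

This section is a short algebraic version of Zhu's lifting argument [17], which uses identities for Poisson processes. We need the explicit form of the integrand.

Let $w=\exp\int_0^sh$, where $h\in\mathcal S$ has representing measure $\nu$. Let $X_1,\dots,X_r$ be independent nonnegative random variables whose moments are generated by $w$, and put $\Delta=\prod_{i<j}(X_i-X_j)$. By Andréief's identity and the bialternant formula, any Hankel minor of order $r$ is

$$H=\frac1{r!}\,\mathbb E[\,g\,\Delta^2\,],\tag{6}$$

where $g$ is a product of two Schur polynomials. In particular, $g$ is homogeneous and symmetric, with nonnegative coefficients.

Define commuting operators on polynomials by

$$\delta_{i,y}f=\frac{f(X+ye_i)-f(X)}{y},\qquad L_y=\sum_{i=1}^r\delta_{i,y},$$

and put

$$\Theta_N(y_1,\dots,y_N)=L_{y_1}\cdots L_{y_N}(g\Delta^2)\big|_{X=0}.$$

This polynomial is symmetric and homogeneous, and it vanishes for large $N$.

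For every polynomial $f$ we have $\mathbb Ef=\prod_iw(\partial_i)f\,|_{X=0}$. Since $\log w(s)=\int y^{-1}(e^{ys}-1)\,\nu(dy)$, the operator $\prod_iw(\partial_i)$ equals $\exp\int L_y\,\nu(dy)$. Therefore

$$H=\frac1{r!}\sum_{N\ge0}\frac1{N!}\int\Theta_N\,d\nu^{\otimes N}.\tag{7}$$

**Lemma 5.** The polynomial $\Theta_N$ is a finite sum of terms $y_1^{k_1}\cdots y_N^{k_N}\,p(y_1,\dots,y_N)^2$, with $p$ a real polynomial.

*Proof.* Call a polynomial $p$ in $X$ and further variables *harmonic* if $\sum_i\partial_{X_i}^kp=0$ for all $k\ge1$. The Vandermonde product $\Delta$ is harmonic, because these sums are antisymmetric and have degree less than $\binom r2$. Translations and the operators $\delta_{i,y}$ preserve harmonicity. By Taylor's formula, $L_yp=0$ for harmonic $p$.

Since $\delta_{i,y}(p^2)=2p\,\delta_{i,y}p+y(\delta_{i,y}p)^2$, a harmonic $p$ satisfies

$$L_y(fp^2)=\sum_i(\delta_{i,y}f)\,p(X+ye_i)^2+yf\sum_i(\delta_{i,y}p)^2.\tag{8}$$

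If $f$ has nonnegative coefficients, so does $\delta_{i,y}f$. Hence $L_y$ preserves the class of finite sums of terms $fp^2$, where $f$ has nonnegative coefficients and $p$ is harmonic. Apply this $N$ times and set $X=0$. ∎

For the system (5) we have $\nu=c\mu+c'\mu'$. Thus $H=\sum_{m,m'}C_{m,m'}(\theta)\,c^mc'^{\,m'}$, where

$$C_{m,m'}(\theta)=\frac1{r!\,m!\,m'!}\int\Theta_{m+m'}\,d\mu^{\otimes m}\,d\mu'^{\otimes m'}\ \ge0\qquad(\theta\ge0).\tag{9}$$

Each $C_{m,m'}$ is a homogeneous polynomial in $\theta$ with integer coefficients.

## 4. How the two measures degenerate

Fix $d\ge1$ and a norm $\|\cdot\|$ on the real polynomials $p(y)$ of degree at most $d$. For $0\le k\le d$ define quadratic forms

$$q_k(p)=\int y^kp^2\,d\mu,\qquad q'_k(p)=\int y^kp^2\,d\mu'.$$

They depend continuously on $\theta$. Put $\varepsilon=a'+b'$, and define the model forms

$$A_k(p)=\sum_{j=0}^d a^{k+2j}\,p^{(j)}(0)^2,\qquad S(p)=\sum_{l=1}^{d+1}\sum_{j=0}^d\varepsilon^{l-1}a^j\,p^{(j)}(l)^2 .$$

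**Proposition 6.** Fix $\theta_*\in[0,\infty)^4$. The following estimates hold for all $\theta\in(0,\infty)^4$ sufficiently close to $\theta_*$. Here $\asymp$ means that the two sides agree up to positive factors depending only on $d$ and $\theta_*$.

(I) If $a_*+a'_*>0$ and $b_*+b'_*>0$, then $q_k\asymp q'_k\asymp\|p\|^2$.

(II) If $a_*=a'_*=0<b'_*$, then $q'_k\asymp\|p\|^2$ and $q_k\asymp A_k+a'\|p\|^2$.

(III) If $a_*=a'_*=b'_*=0<b_*$, then after dilating $\mu$ and $\mu'$ by a common factor $\asymp1$, we have $q'_k\asymp S$ and $q_k\asymp A_k+a'S$.

Up to interchanging $\mu$ and $\mu'$, these cases cover every $\theta_*\ne0$.

*Proof.* The first two equations of (5) are the identities of measures

$$y\mu=\mu*(a\mu+a'\mu'),\qquad y\mu'=\mu'*(b\mu+b'\mu').\tag{10}$$

The means of $\mu$ and $\mu'$ are $a+a'$ and $b+b'$. If $a\mu+a'\mu'$ has positive first moment, then $\mu$ has unbounded support. Otherwise the right side of the first identity would have mass beyond the largest point of that support. The same argument applies to $\mu'$. Hence, for $\theta\ge0$,

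$$\begin{aligned}a(a+a')+a'(b+b')>0&\ \Longrightarrow\ \mu\text{ has infinite support},\\ b(a+a')+b'(b+b')>0&\ \Longrightarrow\ \mu'\text{ has infinite support}.\end{aligned}\tag{11}$$

**Case (I).** By (11), all the forms are positive definite at $\theta_*$. The claim follows by continuity.

**Case (II).** The estimate for $q'_k$ follows in the same way.

The $n$th moment of $\mu$ is a polynomial in $\theta$ that equals $n!\,a^n$ when $a'=0$. Consequently

$$|q_k-q_k^0|\lesssim a'\|p\|^2,\qquad q_k^0(p):=a^k\int_0^\infty y^kp(ay)^2e^{-y}\,dy\asymp A_k(p).\tag{12}$$

It therefore suffices to prove $q_k\gtrsim a'\|p\|^2$.

Put $\rho=\mu*\mu'$. At $\theta_*$ this measure has infinite support, so nearby $\int y^jp^2\,d\rho\asymp\|p\|^2$ for $0\le j\le d$. By (10) we have $y\mu\ge a'\rho$, which gives the required bound for $k\ge1$. For $k=0$, the Cauchy–Schwarz inequality gives

$$q_0(p)\ge a'\int\frac{p^2}{y}\,d\rho\ \ge\ a'\,\frac{\left(\int p^2\,d\rho\right)^2}{\int yp^2\,d\rho}\ \gtrsim\ a'\|p\|^2 .$$

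**Case (III).** Divide $\theta$ by $b-a\asymp1$. This dilates the measures by a bounded factor and changes the model forms by bounded factors. We may therefore assume $b=1+a$, $a\le\frac12$ and $\varepsilon\le\frac1{16}$. We shall express $\mu$ and $\mu'$ as positive mixtures of gamma laws.

*Step 1: two power series.* Define $F=1+\sum_{l\ge1}F_l\zeta^l$ and $G=\sum_{l\ge1}G_l\zeta^l$, with $G_1=1$, by

$$\zeta\,\partial_\zeta F=F\,\big(a(F-1)+a'G\big),\qquad \zeta\,\partial_\zeta G=G\,\big(1+b(F-1)+b'G\big).\tag{13}$$

Write $F_l=a'\varepsilon^{l-1}\phi_l$ and $G_l=\varepsilon^{l-1}\psi_l$. Then $\psi_1=1$ and $\phi_1=1/(1-a)$. For $l\ge2$, equation (13) reads

$$(l-1)\psi_l=\sum_{0<j<l}\psi_{l-j}\,\frac{ba'\phi_j+b'\psi_j}{\varepsilon},$$

$$(l-a)\phi_l=\psi_l+\frac{a'}{\varepsilon}\sum_{0<j<l}\phi_{l-j}\,(a\phi_j+\psi_j).$$

These recursions imply

$$\frac1{(l-1)!}\le\psi_l\le4^{l-1},\qquad \frac1{l!}\le\phi_l\le2\cdot4^{l-1}.\tag{14}$$

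Indeed, the upper bounds for smaller indices give $\psi_l\le3\cdot4^{l-2}$ and $\phi_l\le7\cdot4^{l-2}$. The lower bounds follow from $(l-1)\psi_l\ge\psi_{l-1}$ and $l\phi_l\ge\psi_l$.

*Step 2: the mixture.* By (14), both series converge on $|\zeta|\le2$. As $\varepsilon\to0$, we have $F\to1$ and $G\to\zeta$ uniformly there. So for small $\varepsilon$ there is $\zeta_0\in[\frac12,\frac32]$ with $F(\zeta_0)=G(\zeta_0)=1/\lambda$, where $\lambda\in[\frac12,1]$. Put

$$E(s)=\frac{\lambda}{1-a\lambda s},\qquad \zeta(s)=\zeta_0\,(1-a\lambda s)^{-1/a}.$$

Then $\dot E=aE^2$ and $\dot\zeta=E\zeta$. By (13), the functions $EF(\zeta)$ and $EG(\zeta)$ satisfy the first two equations of (5). Both equal $1$ at $s=0$, so they are $u$ and $v$.

After dilation by $1/\lambda$, this says

$$\mu=\lambda\Gamma_0+\lambda\sum_{l\ge1}F_l\,\zeta_0^l\,\Gamma_l,\qquad \mu'=\lambda\sum_{l\ge1}G_l\,\zeta_0^l\,\Gamma_l.\tag{15}$$

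Here $\Gamma_l$ is the gamma law with moment generating function $(1-as)^{-1-l/a}$. Its $n$th moment is $\prod_{i=1}^n(l+ia)$.

*Step 3: the estimates.* By (12), $\Gamma_0$ contributes a form $\asymp A_k$.

Fix $1\le l\le d+1$. Up to a factor $\asymp1$, the measure $y^k\Gamma_l$ is the law of a gamma variable $Y$ with shape $k+1+l/a$ and scale $a$. The variable $(Y-l)/\sqrt a$ has mean $(k+1)\sqrt a$, and for $n\ge2$ its $n$th cumulant is $(n-1)!\,(k+1+l/a)\,a^{n/2}$. As $a\to0$, its moments therefore converge to those of a nondegenerate Gaussian. Expanding $p$ around $l$ gives

$$\int y^kp^2\,d\Gamma_l\asymp\sum_{j=0}^da^j\,p^{(j)}(l)^2 .$$

By (14), the terms $1\le l\le d+1$ in (15) thus contribute $\asymp a'S$ to $q_k$ and $\asymp S$ to $q'_k$.

For larger $l$ we use $\int y^kp^2\,d\Gamma_l\lesssim l^{3d}\|p\|^2$. The total contribution of these terms to $q'_k$ is at most a constant times

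$$\sum_{l\ge d+2}(6\varepsilon)^{l-1}l^{3d}\,\|p\|^2\ \lesssim\ \varepsilon^{d}\sum_{l=1}^{d+1}p(l)^2\ \le\ S(p).$$

Their contribution to $q_k$ is likewise $\lesssim a'S$. ∎

## 5. Proof of Theorem 1

**Proposition 7.** Let $C=C_{m,m'}\ne0$, and let $Z=\sum_\kappa\theta^\kappa$ be the sum of the monomials occurring in $C$. There is $\eta>0$ such that $C\ge\eta Z$ on $(0,\infty)^4$.

*Proof.* We first show that there is a constant $M$ such that

$$C(\tilde\theta)\le M\,C(\theta)\quad\text{whenever }0<\theta\le\tilde\theta\le2\theta\text{ coordinatewise}.\tag{16}$$

Suppose that (16) fails along a sequence of pairs with $M\to\infty$. By homogeneity and compactness, we may assume that $\theta$ and $\tilde\theta$ converge to nonzero limits. These limits have the same zero coordinates. After interchanging the two measures if necessary, they fall under the same case of Proposition 6.

Choose $d$ at least as large as all exponents and degrees in Lemma 5. The model forms at $\theta$ and $\tilde\theta$ agree up to bounded factors. Hence, far enough along the sequence, so do the forms $q_k$ and $q'_k$. In case (III) this holds after bounded dilations. Those change the integral (9) only by bounded factors, because $\Theta_{m+m'}$ is homogeneous.

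A term $y_1^{k_1}\cdots y_N^{k_N}p^2$ of Lemma 5, with $N=m+m'$, contributes

$$\big(q_{k_1}\otimes\cdots\otimes q_{k_m}\otimes q'_{k_{m+1}}\otimes\cdots\otimes q'_{k_N}\big)(p)$$

to that integral. Inequalities between positive semidefinite forms are preserved by tensor products. So $C(\tilde\theta)\lesssim C(\theta)$ along the sequence, a contradiction. This proves (16).

Write $C=\sum_\kappa C_\kappa\theta^\kappa$. By (9) and (16), the polynomial $\xi\mapsto\sum_\kappa C_\kappa\theta^\kappa\xi^\kappa$ takes values in $[0,MC(\theta)]$ on the box $[1,2]^4$. All norms on polynomials of bounded degree are equivalent, so

$$\sum_\kappa|C_\kappa|\,\theta^\kappa\le M'C(\theta),$$

with $M'$ independent of $\theta$. ∎

The next lemma is a case of Handelman's results on eventual positivity [7]. We derive it from two standard facts.

- **Pólya's theorem** [8, §2.24]. If a form is strictly positive on the closed standard simplex, then its product with a sufficiently high power of the sum of the variables has nonnegative coefficients.
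- **The nonnegative toric variety** [4, Theorem 3.2]; see also [3, Chapter 4]. Let $\theta^\kappa$ be finitely many monomials of the same positive degree, with sum $Z$. If a point $(Y_\kappa)$ of the standard simplex satisfies all polynomial relations among these monomials, then it is a limit of points $(\theta^\kappa/Z(\theta))$ with $\theta>0$.

**Lemma 8.** Let $C$ be a form, and let $Z$ be the sum of its monomials. If $C\ge\eta Z$ on the open orthant for some $\eta>0$, then $Z^NC$ has nonnegative coefficients for some $N$.

*Proof.* We may assume $\deg C>0$. Let $J_1,\dots,J_e$ be forms generating the kernel of the substitution $Y_\kappa\mapsto\theta^\kappa$, and put $\ell(Y)=\sum C_\kappa Y_\kappa$. By the second fact, $\ell\ge\eta$ at every point of the simplex where all the $J_i$ vanish. By compactness, $\ell+M\sum_iJ_i^2$ is strictly positive on the whole simplex for large $M$.

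Homogenize this polynomial with powers of $\sum Y_\kappa$, apply Pólya's theorem, and substitute $Y_\kappa=\theta^\kappa$. The $J_i$ vanish, and what remains is $Z^NC$. ∎

**Proof of Theorem 1.** By Proposition 7 and Lemma 8, each of the finitely many nonzero $C_{m,m'}$ has a nonzero multiplier in $\mathbb N[\theta]$ that makes its coefficients nonnegative. Let $B$ be the product of these multipliers. ∎

### Sharpness

If $\log w=\sum\kappa_ns^n/n!$, then

$$P_1P_3-P_2^2=\kappa_1\kappa_3-\kappa_2^2+\kappa_1^2\kappa_2 .$$

*Denominators are necessary.* Take $a'=b'=0$. Then

$$\kappa_1=c+c',\qquad \kappa_2=ca+c'b,\qquad \kappa_3=2ca^2+c'b(a+b).$$

The coefficient of $cc'$ in $P_1P_3-P_2^2$ is $2a^2-ab+b^2$. So one cannot take $B=1$ in Theorem 1.

*Three kinds of steps are too many.* Consider

$$\dot u_0=0,\qquad \dot u_1=b_1u_0u_1,\qquad \dot u_2=b_2u_0u_2,\qquad \dot w=w(c_1u_1+c_2u_2),$$

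with all initial values $1$. Theorem 2 still applies. However, the part of $P_1P_3-P_2^2$ of lowest degree in $c_1,c_2$ is $c_1c_2(b_1-b_2)^2$. The lowest-degree part of a subtraction-free polynomial is subtraction-free, so it cannot vanish at a positive point. Hence this minor is not subtraction-free.

## 6. Proof of Theorem 3

By (9), the minors are nondecreasing in $c$ and $c'$. In view of (3), it suffices to show $\partial H\ge0$, where $\partial$ is one of $\partial_a$, $\partial_{a'}$ and $x\partial_x$. Here $x>0$, and we hold $c$, $c'$, $\beta=b-a$ and $\beta'=b'-a'\ge0$ fixed.

**The variation of $w$.** Take $v(0)=x$ in (5), and put $U=\int_0^su$ and $V=\int_0^sv$. Then

$$u=e^{aU+a'V},\qquad v=xu\,e^{\beta U+\beta'V},\qquad w=e^{cU+c'V}.$$

Hence $V=\mathcal V(U)$, where the function $\mathcal V$ and the relation between $U$ and $s$ are given by

$$\int_0^{\mathcal V(U)}e^{-\beta'\sigma}\,d\sigma=x\int_0^Ue^{\beta\sigma}\,d\sigma,\qquad s=\int_0^Ue^{-a\sigma-a'\mathcal V(\sigma)}\,d\sigma .$$

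Differentiating the first equation in $x$ at fixed $U$ gives

$$W:=(x\partial_x\mathcal V)(U)=\int_0^Ve^{\beta'\sigma}\,d\sigma .$$

So $\dot W=ve^{\beta'V}$, which lies in $\mathcal S$ by (4). Differentiating the second equation at fixed $s$ gives $\partial U=u\int_0^sK_1$. It follows that

$$\partial w=\dot w\int_0^sK_1+wK_2,$$

where $(K_1,K_2)$ is $(U,0)$, $(V,0)$ or $(a'W,c'W)$ in the three cases. In each case $K_i(0)=0$ and $\dot K_i\in\mathcal S$.

Let $\rho_i$ represent $\dot K_i$. In terms of moments, the last identity says that for every polynomial $f(X_1,\dots,X_r)$,

$$\partial\,\mathbb Ef=\mathbb E\int\frac{M_yf}{y^2}\,\rho_1(dy)+\mathbb E\int L_yf\,\rho_2(dy),$$

where

$$M_yf=\sum_iX_i\,\big[f(X+ye_i)-f(X)-y\,\partial_if(X)\big].$$

The quotient $M_yf/y^2$ is a polynomial. Take $f=g\Delta^2$ as in (6). Then $L_yf\ge0$ on the orthant by (8). By symmetry and continuity, it remains to prove $M_yf\ge0$ when $y>0$ and $X_1>\dots>X_r>0$.

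**A rearrangement inequality.** Put

$$\pi_i=\frac{\Delta(X+ye_i)}{\Delta(X)}=\prod_{j\ne i}\Big(1+\frac y{X_i-X_j}\Big),\qquad \omega_i=X_i\,\partial_ig .$$

For $k\ge2$ the polynomial $\sum_iX_i\partial_i^k\Delta$ is antisymmetric of degree less than $\binom r2$, so it vanishes. Together with $L_y\Delta=0$ and Euler's identity, this gives

$$\sum_i\pi_i=r,\qquad \sum_iX_i(\pi_i-1)=y\binom r2 .$$

Since $g(X+ye_i)\ge g+y\,\partial_ig$, we obtain

$$\frac{M_yf}{\Delta^2}\ \ge\ g\sum_iX_i(\pi_i-1)^2+y\sum_i\omega_i(\pi_i^2-1).\tag{17}$$

The polynomial $g$ is symmetric with nonnegative coefficients. Pairing each monomial with its image under a transposition shows that $\omega_1\ge\dots\ge\omega_r\ge0$.

For $i\le m$, let $\pi_i^{[m]}$ be the analogue of $\pi_i$ in the first $m$ variables. The omitted factors exceed $1$, so $\pi_i^2\ge(\pi_i^{[m]})^2$. Also $\sum_{i\le m}\pi_i^{[m]}=m$. By Cauchy–Schwarz,

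$$\sum_{i\le m}(\pi_i^2-1)\ge0\qquad(1\le m\le r).$$

Summation by parts now shows that the last sum in (17) is nonnegative. ∎

## 7. Proof of Corollary 4

**(a)** Comparing recurrences shows that $Q_{n+1}=P_n$ for

$$(a,b,c)=(z+t,\ z+2t,\ x+z+t),\qquad (a',b',c')=(y,\ 2y,\ y).$$

At every nonzero $(y,z,t)\ge0$, both $a+a'$ and $b+b'$ are positive. By (11), $\mu$ and $\mu'$ then have infinite support.

By Lemma 5 and (9), each $C_{m,m'}$ is therefore either identically zero or strictly positive on the closed simplex in $(y,z,t)$. Pólya's theorem gives one $N$ for which every $(y+z+t)^NC_{m,m'}$ has nonnegative coefficients. Since $c$ and $c'$ have nonnegative coefficients, (a) follows.

**(b)** For $Q_{n+1}$ this follows from (9). The polynomials $R_n$ satisfy

$$R_1=1,\qquad R_{n+1}=\big[x+nz+(y+t)\big(n+(y+1)\partial_y\big)\big]R_n .$$

Consider the system

$$\begin{aligned}\dot u&=u\,(zu+u_1), & \dot u_1&=u_1\,(zu+u_1+u_2),\\ \dot u_2&=u_2\,(zu+2u_1), & \dot w&=w\,\big((x+z)u+u_1\big),\end{aligned}$$

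with $u(0)=w(0)=1$, $u_1(0)=y+t$ and $u_2(0)=y+1$.

Both $u_1/u$ and $u_2/u$ have derivative $u_1u_2/u$. Hence $\hat y=u_1/u-t=u_2/u-1$ satisfies $\hat y(0)=y$ and $d\hat y/ds=u(\hat y+t)(\hat y+1)$. By induction,

$$w^{(n)}=w\,u^n\,R_{n+1}(x,\hat y,z,t),$$

so $w$ generates the sequence $(R_{n+1})_{n\ge0}$.

By Theorem 2, $\dot w/w$ is represented by $x\nu_1+\nu_0$, where $\nu_0$ and $\nu_1$ are positive measures independent of $x$. Formula (7) and Lemma 5 show that every Hankel minor has nonnegative coefficients in $x$. ∎
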